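\documentclass[a4paper,10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{rem}[subsubsection]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Maps}{Maps}
\newcommand{\Sch}{\mathrm{Sch}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\rh}{\mathrm{rh}}
\newcommand{\cdh}{\mathrm{cdh}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sK}{\mathcal{K}}
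\newcommand{\sO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\rr}{\mathfrak{r}}

\title[Milnor excision and cdarc descent]{Milnor excision and cdarc descent without Riemann--Zariski spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the criterion of Elmanto, Hoyois, Iwasa, and Kelly for a finitary cdh sheaf to satisfy Milnor excision or cdarc descent. The main step produces a valuation ring directly, as a maximal subring of a field over which a given sheaf has no section. It replaces Riemann--Zariski spaces, flattening by blowups, the Clausen--Mathew dimension bound, and Deligne's completeness theorem, and it also reproves the bound on the homotopy dimension of the cdh $\infty$-topos.
\end{abstract}

\maketitle
\tableofcontents
\parskip 0.15cm

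\section{Introduction}

Let $A\to B$ be a morphism of commutative rings that carries an ideal $I\subset A$ bijectively onto an ideal $J\subset B$. The resulting square
\[
\begin{tikzcd}
A \ar{r} \ar{d} & B \ar{d} \\
A/I \ar{r} & B/J
\end{tikzcd}
\]
is called a \emph{Milnor square}, after \cite[\S 2]{Milnor}, and \emph{Milnor excision} is the property of a functor that all such squares become cartesian. The simplest examples are given by $V\to V_\p$ and the ideal $\p$, where $\p$ is a prime in a valuation ring $V$. Excision for these squares, or \emph{v-excision}, was first studied by Huber and Kelly \cite{HK}. Bhatt and Mathew discovered that, for a large class of h~sheaves, it implies excision for all Milnor squares, and even descent for the arc topology \cite[Theorem 4.1]{BM}.

Elmanto, Hoyois, Iwasa, and Kelly proved the corresponding result for the cdh topology. Here arc covers give way to \emph{cdarc covers}, the qcqs morphisms along which every point with values in a henselian valuation ring of rank $\leq 1$ lifts. The purpose of this paper is to give a simpler proof of their theorem.

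\begin{thmA}[{\cite[Theorem A]{EHIK}}; see Theorem~\ref{thm:main}]
Let $\sF$ be a finitary cdh sheaf on the category of schemes over a scheme $S$, with values in a compactly generated $\infty$-category $\sC$. Among the conditions
\begin{enumerate}
\item $\sF$ satisfies v-excision for henselian valuation rings,
\item $\sF$ satisfies Milnor excision,
\item $\sF$ satisfies cdarc descent,
\end{enumerate}
one always has $(3)\Rightarrow(2)\Rightarrow(1)$. Moreover, $(1)\Rightarrow(2)$ when the valuative dimension of $S$ is finite, and $(1)\Rightarrow(3)$ when the compact objects of $\sC$ are cotruncated.
\end{thmA}

This criterion is the starting point of the proof of Milnor excision for motivic spectra \cite{EHIK2}, and it is one of the basic tools in the motivic cohomology of singular schemes \cite[\S 2.2.4]{BEM}. The difficulty in proving it is to show that equivalences of finitary cdh sheaves can be tested on henselian valuation rings. In \cite{EHIK} this is done in several stages. The big cdh $\infty$-topos is compared with the Nisnevich $\infty$-topos of a Riemann--Zariski space, by means of an auxiliary category of ``clean'' sheaves and the flattening theorem of Raynaud and Gruson \cite{RG}. The theorems of Clausen and Mathew \cite{CM} then bound its homotopy dimension, which implies hypercompleteness. Finally, Deligne's completeness theorem and the classification of points by Gabber and Kelly \cite{GK} allow one to pass to stalks. We know of no other proof; the version of the dimension bound for perfect schemes in \cite[Theorem 2.16]{DHW} follows the same strategy.

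We use none of these results. Instead, we prove the following statement directly.

\begin{thmB}[see Theorem~\ref{thm:sections}]
Let $X$ be a qcqs scheme and $\sG$ a finitary cdh sheaf of spaces on $X$-schemes whose values on henselian valuation rings are $n$-connective. If $X$ has valuative dimension $\leq n$, or if $\sG$ is $(n-1)$-truncated, then $\sG(X)$ is nonempty.
\end{thmB}

The first case is the dimension bound of \cite[Theorem 2.4.15]{EHIK}, stated in terms of stalks, and the second takes the place of Deligne's theorem. One argument proves both. By induction, any two sections can be glued along a scheme of smaller dimension. If $\sG(X)$ were empty, we could therefore find a domain over which $\sG$ has no section, and enlarge it to a maximal subring $V$ of its fraction field with this property. Blowing up an ideal with two generators shows that $V$ is a valuation ring, and one Nisnevich square shows that $\sG$ has no section over its henselization.

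The passage from Theorem~B to Theorem~A is also shorter than in \cite[\S 3]{EHIK}. We compute the pullback of a Milnor square to a valuation ring of arbitrary rank, so that $(1)\Rightarrow(2)$ needs no induction on the rank. For $(1)\Rightarrow(3)$, a minimal counterexample replaces the reduction to finitely presented covers and the subsequent patching of intervals of primes.

Several ideas are borrowed. The plan of testing a comparison map on valuation rings is that of \cite{BM} and \cite{EHIK}, and the easy Lemmas~\ref{lem:lift} and~\ref{lem:approx} are adapted from \cite[\S 3]{EHIK}. Lemma~\ref{lem:nolift} extends the computation of \cite[Lemma 2.7]{BM} from rank one to any rank. The first two steps of the proof of Proposition~\ref{prop:key} use the two ``boundaries'' by which Coquand, Lombardi, and Roy characterize Krull dimension \cite{CLR}. Minimal closed subsets are used as in our second step by Gabber and Ramero, to bound the cohomological dimension of spectral spaces \cite[\S 10.1]{GR}, and at the end of the proof of \cite[Theorem 2.4.15]{EHIK}. Obtaining valuation rings as maximal subrings is of course the classical method of Krull and Chevalley, and the induction on path spaces is standard \cite[\S 7.2.1]{HTT}.

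The results that we quote without proof are Mayer--Vietoris for the squares defining the cdh topology (\S\ref{sub:sheaves}), standard limit arguments for schemes, and the classical facts on valuation rings listed in \S\ref{sub:dim}.

\subsection*{Notation}

We write $\Sch_X$ for the category of $X$-schemes, ``qcqs'' for quasi-compact and quasi-separated, and $Y_T$ for $Y\times_XT$ when $X$ is understood. We do not distinguish between a ring and its spectrum. Presheaves take values in spaces unless another target is named. A space is $n$-connective if it is $(n-1)$-connected; thus $0$-connective means nonempty, and every space is $(-1)$-connective. A presheaf is $n$-truncated if all its values are, and truncated if this holds for some $n$; $(-2)$-truncated means contractible.

As in \cite{EHIK}, we treat the rh topology at the same time. Throughout, $\tau$ is either $\rh$ or $\cdh$, and a \emph{$\tau$-local ring} is a valuation ring if $\tau=\rh$ and a henselian valuation ring if $\tau=\cdh$.

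\section{Cdh sheaves and valuation rings}

The goal of this section is Theorem~B. We collect the formal properties of finitary sheaves in \S\ref{sub:sheaves} and two inequalities for the valuative dimension in \S\ref{sub:dim}. The proof itself is in \S\ref{sub:sections}.

\subsection{Finitary sheaves}\label{sub:sheaves}

The rh topology is generated by open covers and by the families of finitely presented proper morphisms $Y_i\to X$, with $X$ qcqs, that are jointly surjective on field-valued points. Adding the Nisnevich covers gives the cdh topology. A $\tau$-sheaf $\sF$ satisfies $\sF(\varnothing)\simeq *$. It also satisfies
\[
\sF(X)\simeq \sF(Y)\times_{\sF(Y_Z)}\sF(Z)
\]
for the following kinds of morphisms $Z\to X\leftarrow Y$ of qcqs schemes (see \cite{Voevodsky} or \cite[Theorem 3.2.5]{AHW}):
\begin{itemize}
\item[(S1)] $Z$ and $Y$ are open subschemes that cover $X$;
\item[(S2)] $Z\to X$ is a closed immersion, $Y\to X$ is proper and an isomorphism over $X-Z$, and both are finitely presented;
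\item[(S3)] if $\tau=\cdh$: $Z\to X$ is an open immersion, and $Y\to X$ is \'etale and an isomorphism over a closed complement of $Z$.
\end{itemize}
A presheaf is \emph{finitary} if it turns limits of cofiltered diagrams of qcqs schemes with affine transition maps into colimits. The class of finitary $\tau$-sheaves on $\Sch_X$ is closed under finite limits, and under $\sF\mapsto \sF(Y\times_X-)$ for any qcqs morphism $Y\to X$.

\begin{lem}\label{lem:closed}
Let $Y\to X$ be a morphism of qcqs schemes and $\sF$ a finitary $\tau$-sheaf on $\Sch_X$.
\begin{enumerate}
\item If two closed subschemes $Y_1,Y_2\subset Y$ cover $Y$ as a set, then $\sF(Y)\simeq\sF(Y_1)\times_{\sF(Y_1\cap Y_2)}\sF(Y_2)$. In particular, $\sF(Y)\simeq\sF(Y_{\mathrm{red}})$.
\item If $Z\subset X$ and $Y'\subset Y$ are closed subschemes and $Y'$ contains the set $Y-Y_Z$, then
\[
\sF(Y)\times_{\sF(Y_Z)}\sF(Z)\simeq \sF(Y')\times_{\sF(Y'_Z)}\sF(Z).
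\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Each $Y_i$ is a cofiltered intersection of finitely presented closed subschemes \cite[Tag 09ZP]{Stacks}, so we may assume that $Y_i\to Y$ is finitely presented. Then $\{Y_1,Y_2\}$ is an rh cover by two monomorphisms, and the formula is the sheaf condition for this cover. For the last assertion take $Y_2=\varnothing$.

(2) Apply (1) to $Y'$ and $Y_Z$, and pull back along $\sF(Z)\to\sF(Y_Z)$.
\end{proof}

For a presheaf $\sG$ on $\Sch_X$ and points $a,b\in\sG(T)$, let $P_{a,b}\sG=*\times_{\sG}*$ be the presheaf on $\Sch_T$ of paths from $a$ to $b$. It is finitary, or a $\tau$-sheaf, if $\sG$ is.

\begin{rem}\label{rem:paths}
Let $\sK$ be a class of presheaves on $\Sch_X$ that is closed under $\sG\mapsto P_{a,b}\sG$ for $a,b\in\sG(X)$. If $\sG(X)$ is nonempty for all $\sG\in\sK$, then it is contractible for all $\sG\in\sK$. Indeed, a nonempty space with $n$-connective path spaces is $(n+1)$-connective, so by induction all these spaces are $n$-connective for every $n$.
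\end{rem}

\subsection{Valuation rings and dimension}\label{sub:dim}

We use the following classical facts. For the first four, see \cite[Chapitre VI]{Bourbaki}.
\begin{itemize}
\item[(V1)] A local subring of a field $K$ is dominated by a valuation ring of $K$.
\item[(V2)] If $W$ is a valuation ring of $K$ and $\bar V$ is a valuation ring of its residue field, then the preimage of $\bar V$ in $W$, called their \emph{composite}, is a valuation ring of $K$ of rank $\rk W+\rk \bar V$.
\item[(V3)] If $W$ is a valuation ring of $L$ and $K\subset L$ is a subfield, then $\rk(W\cap K)\leq \rk W\leq \rk(W\cap K)+\trdeg(L/K)$.
\item[(V4)] In a valuation ring $V$ the ideals form a chain, so proper radical ideals are prime. Every ring between $V$ and its fraction field is $V_\p$ for some prime $\p$.
\item[(V5)] The henselization of a valuation ring is a valuation ring \cite[Tag 0ASK]{Stacks}. If $V$ is $\tau$-local, then so are $V/\p$ and $V_\p$ for every prime $\p$ \cite[p.~50]{Nagata}.
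\end{itemize}

The \emph{valuative dimension} $\dim_vA$ of a ring $A$ is the supremum of the ranks of the valuation rings $V$ with $A/\p\subset V\subset\kappa(\p)$, where $\p$ ranges over all primes of $A$ \cite{Jaffard}. For a scheme $X$ one takes the supremum over affine opens, with $\dim_v\varnothing=-\infty$. Equivalently, $\dim_vX$ is the supremum of the ranks of the valuation rings $V$ of residue fields $\kappa(x)$ such that $\Spec\kappa(x)\to X$ extends to $\Spec V$. Since such a $V$ is local, $\dim_vX$ can be computed on any open cover. It does not increase on passing to a subscheme.

\begin{lem}\label{lem:dim}
Let $A$ be a ring.
\begin{enumerate}
\item If a subscheme $T\subset\Spec A$ contains no minimal prime of $A$, or contains no maximal ideal of $A$, then $\dim_vT\leq\dim_vA-1$.
\item If $A\to B$ is a morphism whose residue field extensions have transcendence degree $\leq e$ at the minimal primes of $B$, then $\dim_vB\leq\dim_vA+e$.
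\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $A/\p\subset V\subset \kappa(\p)$ be a valuation ring such that $\Spec V$ maps to $T$. In each case we construct a valuation ring of rank $\geq\rk V+1$ that contributes to $\dim_vA$.

Suppose that $\p$ strictly contains a minimal prime $\p'$. By (V1), choose a valuation ring $W$ of $\kappa(\p')$ dominating $(A/\p')_\p$, and a valuation ring $\bar V$ of the residue field of $W$ dominating $V$. Then $\rk W\geq 1$, $\rk \bar V\geq \rk V$, and their composite contains $A/\p'$.

Suppose that the closed point of $\Spec V$ maps to a nonmaximal prime. Then the image of $A$ in the residue field $k$ of $V$ is not a field, so by (V1) it lies in a valuation ring $\bar V$ of $k$ of rank $\geq 1$. The composite of $V$ and $\bar V$ contains $A/\p$.

(2) By the first construction above, only minimal primes are needed to compute $\dim_vB$. Now apply (V3).
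\end{proof}

In particular, $\dim_vB\leq\dim_vA$ if $B$ is a localization of $A$, an \'etale $A$-algebra, or a ring between a domain $A$ and its fraction field. We will use this without comment.

\subsection{Existence of global sections}\label{sub:sections}

In the next proposition we allow $d=\infty$, in which case all conditions on dimensions are vacuous.

\begin{prop}\label{prop:key}
Let $0\leq d\leq\infty$, let $X$ be a qcqs scheme with $\dim_vX\leq d$, and let $\sG$ be a finitary $\tau$-sheaf on $\Sch_X$. Assume that $\sG(T)$ is empty or connected for every qcqs $X$-scheme $T$ with $\dim_vT\leq d-1$. If $\sG(X)$ is empty, then $\sG(V)$ is empty for some $\tau$-local ring $V$ over $X$.
\end{prop}

\begin{proof}
Call a qcqs $X$-scheme $T$ \emph{bad} if $\sG(T)=\varnothing$. The empty scheme is not bad, a scheme receiving a map from a bad scheme is bad, and a filtered colimit of bad rings is bad. The assumption on $\sG$ enters only as follows:
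\begin{itemize}
\item[$(*)$] If $T$ is bad and $\sG(T)\simeq\sG(T_1)\times_{\sG(T_0)}\sG(T_2)$ with $\dim_vT_0\leq d-1$, all these schemes being qcqs, then $T_1$ or $T_2$ is bad.
\end{itemize}

\emph{Step 1: if $T$ is bad, $\dim_vT\leq d$, and $T$ is covered by affine opens $\Spec A_1,\dotsc,\Spec A_r$, then some localization of some $A_i$ is bad.}
We use induction on $r$, which cannot be $0$. Let $U$ be the union of the first $r-1$ opens, let $I\subset A_r$ be an ideal defining $\Spec A_r-U$, and put $A'=(1+I)^{-1}A_r$. For every $g\in 1+I$, the opens $U$ and $\Spec A_r[1/g]$ cover $T$. Applying (S1) and taking the filtered colimit over $g$, we get
\[
\sG(T)\simeq\sG(U)\times_{\sG(U')}\sG(A'),\qquad U'=\Spec A'-\Spec A'/IA'.
\]
Every maximal ideal of $A'$ contains $IA'$, so $\dim_vU'\leq d-1$ by Lemma~\ref{lem:dim}(1). By $(*)$, either $A'$ is bad, or $U$ is bad and the induction hypothesis applies.

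\emph{Step 2: there is a bad domain $A$ with $\dim_vA\leq d$ and with no bad proper quotient.}
Step 1 applied to $X$ gives a bad ring of valuative dimension $\leq d$. By Zorn's lemma it has a bad quotient $A$ with no bad proper quotient. The ring $A$ is nonzero, and it is reduced by Lemma~\ref{lem:closed}(1). Suppose that some $a\neq 0$ in $A$ has annihilator $J\neq 0$. By the same lemma,
\[
\sG(A)\simeq\sG(A/(a))\times_{\sG(A/(a,J))}\sG(A/J).
\]
If $\p$ is a minimal prime containing $a$, then $a$ vanishes in the field $A_\p$, which means that $J\not\subset\p$. Hence $\dim_vA/(a,J)\leq d-1$ by Lemma~\ref{lem:dim}(1), and $(*)$ produces a bad proper quotient of $A$. This contradiction shows that $A$ is a domain.

Let $K$ be the fraction field of $A$. By Zorn's lemma, we can choose $V$ maximal among the bad rings between $A$ and $K$.

\emph{Step 3: $V$ is a valuation ring.}
Given nonzero $a,b\in A$, we must show that $V$ contains $a/b$ or $b/a$. Let $Z=\Spec V/(a,b)$, and let $Y\subset\mathbf P^1_V$ be defined by $bx=ay$, where $x,y$ are the homogeneous coordinates. Then $Z\to\Spec V\leftarrow Y$ is as in (S2). Let $Y'$ be the reduced closure of $Y-Y_Z\simeq\Spec V-Z$ in $Y$. It is an integral scheme with affine charts $\Spec V[a/b]$ and $\Spec V[b/a]$, so $\dim_vY'\leq d$. By (S2) and Lemma~\ref{lem:closed}(2),
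\[
\sG(V)\simeq\sG(Y')\times_{\sG(Y'_Z)}\sG(Z).
\]
As $Y'_Z$ misses the generic point of $Y'$, we have $\dim_vY'_Z\leq d-1$ by Lemma~\ref{lem:dim}(1). The scheme $Z$ is not bad, because it maps to $\Spec A/(a,b)$. So $Y'$ is bad by $(*)$, and by Step 1 so is a localization of $V[a/b]$ or of $V[b/a]$. This localization is nonzero, hence lies between $V$ and $K$, hence equals $V$.

If $\tau=\rh$, the proof is complete. If $\tau=\cdh$, it is completed by (V5) and the next step.

\emph{Step 4: the henselization $V^h$ is bad.}
Let $\m$ be the maximal ideal of $V$. The ring $V^h$ is a filtered colimit of \'etale $V$-algebras $B$ with $V/\m\simeq B/\m B$, and it suffices to show that each such $B$ is bad. Since $\m$ is a filtered union of principal ideals and $B$ is finitely presented, there is $f\in\m$ with $V/fV\simeq B/fB$. By (S3),
\[
\sG(V)\simeq\sG(B)\times_{\sG(B[1/f])}\sG(V[1/f]).
\]
We have $\dim_vB[1/f]\leq\dim_vV[1/f]\leq d-1$ by Lemma~\ref{lem:dim}. The ring $V[1/f]$ is either zero or a subring of $K$ strictly larger than $V$, so it is not bad. Hence $B$ is bad by $(*)$.
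\end{proof}

\begin{thm}\label{thm:sections}
Let $X$ be a qcqs scheme, let $n\geq -1$, and let $\sG$ be a finitary $\tau$-sheaf on $\Sch_X$ whose values on $\tau$-local rings are $n$-connective. If $\dim_vX\leq n$, or if $\sG$ is $(n-1)$-truncated, then $\sG(X)$ is nonempty.
\end{thm}

\begin{proof}
We use induction on $n$. If $n=-1$, then $X$ is empty or $\sG\simeq *$. Let $n\geq 0$, and set $d=n$ in the first case and $d=\infty$ in the second. If $T$ is a qcqs $X$-scheme with $\dim_vT\leq d-1$ and $a,b\in\sG(T)$, then $T$ and $P_{a,b}\sG$ satisfy the hypotheses of the theorem for $n-1$, so there is a path from $a$ to $b$. Thus Proposition~\ref{prop:key} applies. Since $\sG$ is nonempty on $\tau$-local rings, it is nonempty on $X$.
\end{proof}

\begin{cor}\label{cor:stalks}
Let $X$ be a qcqs scheme and $\sF\to\sF'$ a morphism of finitary $\tau$-sheaves on $\Sch_X$ that is an equivalence on $\tau$-local rings. If $\dim_vX<\infty$, or if $\sF$ and $\sF'$ are truncated, then $\sF(X)\to\sF'(X)$ is an equivalence.
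\end{cor}

\begin{proof}
Let $\sK$ be the class of finitary $\tau$-sheaves on $\Sch_X$ that are contractible on $\tau$-local rings and, in the second case, truncated. By Theorem~\ref{thm:sections} and Remark~\ref{rem:paths}, every member of $\sK$ is contractible on $X$. The fiber of $\sF\to\sF'$ over any point of $\sF'(X)$ belongs to $\sK$.
\end{proof}

\section{Excision and descent}

We now deduce Theorem~A. In \S\ref{sub:milnor} we describe the pullback of a Milnor square to a valuation ring, and in \S\ref{sub:criterion} we combine this description with Corollary~\ref{cor:stalks}.

\subsection{Milnor squares over valuation rings}\label{sub:milnor}

A \emph{Milnor square over $X$} is a cartesian square of schemes
\[
\begin{tikzcd}
W \ar[hook]{r} \ar{d} & Y \ar{d}{f} \\
Z \ar[hook]{r} & X
\end{tikzcd}
\]
in which $f$ is affine and $Z\subset X$ is a closed subscheme whose ideal $\sI$ maps isomorphically onto an ideal of $f_*\sO_Y$.\footnote{In \cite{EHIK} the last condition is phrased by asking that the square be cocartesian. The two formulations agree by \cite[Th\'eor\`emes 5.1 and 7.1]{Ferrand}.} Then $\sI$ annihilates the kernel and the cokernel of $\sO_X\to f_*\sO_Y$. Hence the square has the following two properties, which are preserved by arbitrary base change:
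\begin{itemize}
\item[(M1)] $f$ is an isomorphism over $X-Z$;
\item[(M2)] the ideal of $Z$ annihilates the cokernel of $\sO_X\to f_*\sO_Y$.
\end{itemize}

Fix such a square $Q$ and a finitary $\tau$-sheaf $\sF$ on $\Sch_X$. The formula
\[
\sF^Q(T)=\sF(Y_T)\times_{\sF(W_T)}\sF(Z_T)
\]
defines a finitary $\tau$-sheaf on $\Sch_X$ with a morphism $\sF\to\sF^Q$. Excision for $Q$ means that this morphism is an equivalence on $X$.

\begin{lem}\label{lem:lift}
If $T$ is qcqs and $T\to X$ lifts to $Y$ or to $Z$, then $\sF(T)\simeq\sF^Q(T)$.
\end{lem}

\begin{proof}
If it lifts to $Z$, then $Z_T=T$ and $W_T=Y_T$. If it lifts to $Y$, the resulting section $T\to Y_T$ is a closed immersion whose image contains $Y_T-W_T$ by (M1), and Lemma~\ref{lem:closed}(2) applies.
\end{proof}

\begin{lem}\label{lem:nolift}
Let $V$ be a valuation ring with maximal ideal $\m$, and let $\Spec V\to X$ be a morphism that lifts neither to $Y$ nor to $Z$. Then there are primes $0\neq\q\subset\p\neq\m$ of $V$ and an equivalence under $\sF(V)$
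\[
\sF^Q(V)\simeq\sF(V_\p)\times_{\sF((V/\q)_\p)}\sF(V/\q).
\]
In particular, $V$ has rank $\geq 2$.
\end{lem}

\begin{proof}
Write $Y_V=\Spec B$ and $Z_V=\Spec V/I$, and let $K$ be the fraction field of $V$. There is no lift to $Z$, so $I\neq 0$, and hence $B\otimes_VK=K$ by (M1). By (V4), the image of $B\to K$ is $V_\p$ for some prime $\p$. There is no lift to $Y$, so $\p\neq\m$. By (M2) we have $IV_\p\subset V\neq V_\p$, so $I\subset\p$. Thus $\q=\sqrt I$ is a prime with $0\neq\q\subset\p$.

By (M1), $Y_V-W_V$ is irreducible with generic point $\Spec K$, so it lies in the closed subscheme $\Spec V_\p\subset Y_V$. Lemma~\ref{lem:closed}(2) now gives
\[
\sF^Q(V)\simeq\sF(V_\p)\times_{\sF(V_\p/IV_\p)}\sF(V/I),
\]
and Lemma~\ref{lem:closed}(1) lets us replace $I$ by its radical.
\end{proof}

\begin{lem}\label{lem:approx}
Let $R$ be a ring of finite valuative dimension and $A$ an $R$-algebra. Any Milnor square $(A,I)\to(B,J)$ is a filtered colimit of Milnor squares of $R$-algebras $(A_\alpha,I_\alpha)\to(B_\alpha,J_\alpha)$ with $\dim_vA_\alpha<\infty$.
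\end{lem}

\begin{proof}
Consider the pairs of finitely generated $R$-subalgebras $B_\alpha\subset B$ and $C_\alpha\subset A/I$ such that $C_\alpha$ maps into the image $D_\alpha$ of $B_\alpha$ in $B/J$. Since $B\to B/J$ is surjective, these pairs form a filtered poset and exhaust $B$ and $A/I$. The pullbacks $A_\alpha=B_\alpha\times_{D_\alpha}C_\alpha$ define Milnor squares whose colimit is the given one. By (M1), every residue field of $A_\alpha$ is a residue field of $B_\alpha$ or of $C_\alpha$. If these two algebras are generated by $e$ elements each, then $\dim_vA_\alpha\leq\dim_vR+e$ by Lemma~\ref{lem:dim}(2).
\end{proof}

\subsection{Proof of the criterion}\label{sub:criterion}

If $\p$ is a prime in a valuation ring $V$, then every $s\notin\p$ divides every element of $\p$, with quotient in $\p$. So $\p=\p V_\p$, and $(V,\p)\to(V_\p,\p V_\p)$ is a Milnor square.

\begin{defn}
A presheaf $\sF$ on $\Sch_S$ is \emph{v-excisive} if
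\[
\sF(V)\simeq\sF(V_\p)\times_{\sF(\kappa(\p))}\sF(V/\p)
\]
for every $\tau$-local ring $V$ over $S$ and every prime $\p\subset V$. A morphism of qcqs schemes $Y\to X$ is a \emph{$\tau$-arc cover} if every morphism $\Spec V\to X$ with $V$ a $\tau$-local ring of rank $\leq 1$ lifts to $Y$. A Zariski sheaf $\sF$ satisfies \emph{$\tau$-arc descent} if $\sF(X)\simeq\lim_{\Delta}\sF(Y_\bullet)$ for the \v Cech nerve $Y_\bullet$ of every such cover.
\end{defn}

In the terminology of \cite{EHIK}, these conditions on $\sF$ are henselian v-excision and cdarc descent if $\tau=\cdh$, and v-excision and rarc descent if $\tau=\rh$.

\begin{thm}[{\cite[Theorem 3.3.4]{EHIK}}]\label{thm:main}
Let $\sF\colon\Sch_S^\op\to\sC$ be a finitary $\tau$-sheaf, where $S$ is any scheme and $\sC$ is a compactly generated $\infty$-category. Among the conditions
\begin{enumerate}
\item $\sF$ is v-excisive,
\item $\sF$ sends Milnor squares to cartesian squares,
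\item $\sF$ satisfies $\tau$-arc descent,
\end{enumerate}
one always has $(3)\Rightarrow(2)\Rightarrow(1)$. Moreover, $(1)\Rightarrow(2)$ when $\dim_vS<\infty$, and $(1)\Rightarrow(3)$ when the compact objects of $\sC$ are cotruncated.
\end{thm}

We have just seen that $(2)\Rightarrow(1)$. For the other implications we make two reductions. First, the functors $\Maps(c,-)$ with $c\in\sC$ compact preserve limits and filtered colimits and are jointly conservative, and $c$ is cotruncated precisely when $\Maps(c,-)$ has $n$-truncated values for some $n$. We may therefore assume that $\sF$ is a sheaf of spaces, and for $(1)\Rightarrow(3)$ that it is truncated. Second, $\sF\to\sF^Q$ is a morphism of Zariski sheaves, so it is enough to prove (2) for Milnor squares over affine schemes $X$ that map to an affine open of $S$.

\begin{proof}[Proof of $(3)\Rightarrow(2)$]
Let $Q$ be a Milnor square over an affine scheme $X$. By Lemma~\ref{lem:nolift}, $Y\sqcup Z\to X$ is a $\tau$-arc cover. So are its base changes to $Y$, $Z$, and $W$, and hence both $\sF$ and $\sF^Q$ satisfy descent along it. Each term of its \v Cech nerve is a finite sum of affine $X$-schemes that map to $Y$ or to $Z$, and $\sF\to\sF^Q$ is an equivalence on these by Lemma~\ref{lem:lift}.
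\end{proof}

\begin{prop}\label{prop:excision}
Let $Q$ be a Milnor square over $X$, let $\sF$ be a v-excisive finitary $\tau$-sheaf on $\Sch_X$, and let $T$ be a qcqs $X$-scheme. If $\dim_vT<\infty$, or if $\sF$ is truncated, then $\sF(T)\simeq\sF^Q(T)$.
\end{prop}

\begin{proof}
By Corollary~\ref{cor:stalks}, it suffices to show that $\sF(V)\simeq \sF^Q(V)$ for every $\tau$-local ring $V$ over $X$. Either Lemma~\ref{lem:lift} applies, or Lemma~\ref{lem:nolift} reduces us to showing that the left square in
\[
\begin{tikzcd}
\sF(V) \ar{r} \ar{d} & \sF(V/\q) \ar{r} \ar{d} & \sF(V/\p) \ar{d} \\
\sF(V_\p) \ar{r} & \sF((V/\q)_\p) \ar{r} & \sF(\kappa(\p))
\end{tikzcd}
\]
is cartesian. This holds because the outer rectangle and the right square are cartesian, by v-excision for $V$ and for $V/\q$.
\end{proof}

\begin{proof}[Proof of $(1)\Rightarrow(2)$]
Let $Q$ be a Milnor square over an affine scheme $X$ that maps to an affine open of $S$. As $\sF$ is finitary, Lemma~\ref{lem:approx} reduces us to the case $\dim_vX<\infty$. Now take $T=X$ in Proposition~\ref{prop:excision}.
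\end{proof}

The last implication requires a reduction to rank $\leq 1$, which in \cite{BM} and \cite{EHIK} is done by patching intervals.

\begin{lem}\label{lem:rank}
Let $V$ be a $\tau$-local ring and $\sF\to\sF'$ a morphism of v-excisive finitary presheaves on $\Sch_V$. If it is an equivalence on $\tau$-local rings of rank $\leq 1$, then it is an equivalence on $V$.
\end{lem}

\begin{proof}
Let $\sK$ be the class of v-excisive finitary presheaves on $\Sch_V$ that are contractible on $\tau$-local rings of rank $\leq 1$. It contains the fiber of $\sF\to\sF'$ over every point of $\sF'(V)$. By Remark~\ref{rem:paths}, it suffices to show that $\sG(V)$ is nonempty for all $\sG\in\sK$.

Suppose that $\sG(V)=\varnothing$. The primes of $V$ form a chain, closed under nonempty unions and intersections, and $\sG$ is finitary. Hence there is a largest prime $\p$ with $\sG(V/\p)=\varnothing$, and then a smallest prime $\q\supset\p$ with $\sG((V/\p)_\q)=\varnothing$. The ring $(V/\p)_\q$ is $\tau$-local by (V5), so its rank must be at least $2$. Choose a prime $\rr$ with $\p\subsetneq\rr\subsetneq\q$. Then
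\[
\sG((V/\p)_\q)\simeq\sG((V/\p)_\rr)\times_{\sG(\kappa(\rr))}\sG((V/\rr)_\q).
\]
The first factor is nonempty by the choice of $\q$. The second receives a map from $\sG(V/\rr)$, which is nonempty by the choice of $\p$. Since $\sG(\kappa(\rr))$ is contractible, the fiber product is nonempty, a contradiction.
\end{proof}

\begin{proof}[Proof of $(1)\Rightarrow(3)$]
Let $\sF$ be $n$-truncated and let $Y_\bullet$ be the \v Cech nerve of a $\tau$-arc cover $Y\to X$. Consider the morphism
\[
\sF\to\sF'=\lim_{[k]\in\Delta}\sF(Y_k\times_X-)
\]
of $n$-truncated $\tau$-sheaves on $\Sch_X$. The sheaf $\sF'$ is finitary, because a totalization of $n$-truncated spaces agrees with its $(n+1)$st partial totalization, which is a finite limit. Proposition~\ref{prop:excision}, applied to the Milnor square $(V,\p)\to(V_\p,\p V_\p)$ and to $T=Y_k\times_X\Spec V$, shows that each $\sF(Y_k\times_X-)$ is v-excisive. Hence so is $\sF'$.

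Over a $\tau$-local ring of rank $\leq 1$ the cover has a section, so $\sF\to\sF'$ is an equivalence there. It is then an equivalence on all $\tau$-local rings by Lemma~\ref{lem:rank}, and on $X$ by Corollary~\ref{cor:stalks}.
\end{proof}

\begin{thebibliography}{EHIK21}

\bibitem[AHW17]{AHW}
A.~Asok, M.~Hoyois, and M.~Wendt, \emph{Affine representability results in $\mathbf A^1$-homotopy theory, I: vector bundles}, Duke Math. J. \textbf{166} (2017), 1923--1953.

\bibitem[BEM25]{BEM}
T.~Bachmann, E.~Elmanto, and M.~Morrow, \emph{$\mathbf A^1$-invariant motivic cohomology of schemes}, 2025, arXiv:2508.09915.

\bibitem[BM21]{BM}
B.~Bhatt and A.~Mathew, \emph{The arc-topology}, Duke Math. J. \textbf{170} (2021), 1899--1988, arXiv:1807.04725.

\bibitem[Bou75]{Bourbaki}
N.~Bourbaki, \emph{Alg\`ebre commutative, Chapitres 5 \`a 7}, 1975.

\bibitem[CLR05]{CLR}
T.~Coquand, H.~Lombardi, and M.-F.~Roy, \emph{An elementary characterization of Krull dimension}, From Sets and Types to Topology and Analysis, Oxford Univ. Press, 2005, Chapter 15.

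\bibitem[CM21]{CM}
D.~Clausen and A.~Mathew, \emph{Hyperdescent and \'etale $K$-theory}, Invent. Math. \textbf{225} (2021), 981--1076.

\bibitem[DHW25]{DHW}
C.~Dahlhausen, J.~Hekking, and S.~Wolters, \emph{Motivic homotopy theory for perfect schemes}, 2025, arXiv:2510.01390.

\bibitem[EHIK20]{EHIK2}
E.~Elmanto, M.~Hoyois, R.~Iwasa, and S.~Kelly, \emph{Milnor excision for motivic spectra}, 2020, arXiv:2004.12098.

\bibitem[EHIK21]{EHIK}
E.~Elmanto, M.~Hoyois, R.~Iwasa, and S.~Kelly, \emph{Cdh descent, cdarc descent, and Milnor excision}, Math. Ann. \textbf{379} (2021), 1011--1045, arXiv:2002.11647.

\bibitem[Fer03]{Ferrand}
D.~Ferrand, \emph{Conducteur, descente et pincement}, Bull. Soc. Math. France \textbf{131} (2003), 553--585.

\bibitem[GK15]{GK}
O.~Gabber and S.~Kelly, \emph{Points in algebraic geometry}, J. Pure Appl. Algebra \textbf{219} (2015), 4667--4680.

\bibitem[GR]{GR}
O.~Gabber and L.~Ramero, \emph{Foundations for almost ring theory}, Release 7.5, arXiv:math/0409584.

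\bibitem[HK18]{HK}
A.~Huber and S.~Kelly, \emph{Differential forms in positive characteristic, II: cdh-descent via functorial Riemann--Zariski spaces}, Algebra Number Theory \textbf{12} (2018), 649--692.

\bibitem[Jaf60]{Jaffard}
P.~Jaffard, \emph{Th\'eorie de la dimension dans les anneaux de polyn\^omes}, M\'emor. Sci. Math. \textbf{146} (1960).

\bibitem[Lur09]{HTT}
J.~Lurie, \emph{Higher Topos Theory}, Ann. of Math. Stud. 170, Princeton Univ. Press, 2009.

\bibitem[Mil71]{Milnor}
J.~Milnor, \emph{Introduction to algebraic $K$-theory}, Ann. of Math. Stud. 72, Princeton Univ. Press, 1971.

\bibitem[Nag53]{Nagata}
M.~Nagata, \emph{On the theory of Henselian rings}, Nagoya Math. J. \textbf{5} (1953), 45--57.

\bibitem[RG71]{RG}
M.~Raynaud and L.~Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. \textbf{13} (1971), 1--89.

\bibitem[Stacks]{Stacks}
The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

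\bibitem[Voe10]{Voevodsky}
V.~Voevodsky, \emph{Homotopy theory of simplicial sheaves in completely decomposable topologies}, J. Pure Appl. Algebra \textbf{214} (2010), 1384--1398.

\end{thebibliography}

\end{document}
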